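\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Global stability for the classical Stefan problem]{A short proof of global stability and decay for the classical Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical one-phase Stefan problem couples the heat equation in a liquid region to the motion of its melting boundary. Had\v zi\'c and Shkoller proved that small temperatures in a nearly circular domain give global solutions, whose temperature decays exponentially and whose boundary settles to a nearby curve. We give a short, self-contained proof of this theorem. It rests on one energy identity, weighted by an explicit supersolution of the heat equation.
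\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem formulation}
A liquid at temperature $p(t,y)>0$ fills a bounded open set $\Omega(t)$ and melts the solid around it. Write $\Gamma(t)=\g\Omega(t)$, and let $n$ and $\mathcal V$ be its outward unit normal and normal velocity. The \emph{classical Stefan problem} is
\begin{subequations}\label{eq:stefan}
\begin{alignat}{2}
p_t-\Delta p&=0&&\quad\text{in }\Omega(t),\\
p=0,\quad \mathcal V&=-\g_np&&\quad\text{on }\Gamma(t),
\end{alignat}
\end{subequations}
with $p(0)$ and $\Omega(0)$ prescribed. Any domain at zero temperature is a steady state. \textsc{Had\v zi\'c \& Shkoller}~\cite{HS} proved the global nonlinear stability of the disk. Our aim is a simpler proof of their theorem.

\subsection{The reference domain and notation}
As in the main theorem of~\cite{HS}, the dimension is two, $\Omega$ is the unit disk and $\Gamma=\g\Omega$. The unit normal and tangent to $\Gamma$ are $N=x$ and $\tau=x^\perp$, and $\bp=\g_\theta=x^\perp\cdot\nabla$. The first Dirichlet eigenvalue of $\Omega$ is $\lambda_1=5.78\ldots$, with positive normalized eigenfunction $\varphi_1$. Repeated indices are summed, and $X\lesssim Y$ means $X\le CY$.

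The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$. The \emph{order} of the derivative $\g_t^j\nabla^i$ is $i+2j$, and at each fixed time we set
\[
[f]_k:=\sum_{2j\le k}\|\g_t^jf\|_{k-2j}.
\]

\subsection{Fixing the domain}

\subsubsection{The harmonic gauge}
We use the coordinates of~\cite{HS}. Let $\Gamma(t)$ be the polar graph of $R=1+h(t,\theta)$, let $\mathcal H$ denote harmonic extension to $\Omega$, and put
\[
\psi=\mathcal H(hN),\qquad \Psi=x+\psi,\qquad A=(\nabla\Psi)^{-1},\qquad J=\det\nabla\Psi .
\]
For $k\ge1$ the norms $\|\psi\|_k$ and $|h|_{k-1/2}$ are equivalent. The norm $|h|_{4.5}$ will always be small, so that $\Psi:\Omega\to\Omega(t)$ is a diffeomorphism. The derivatives $\g_{y_i}$ and $\g_t$ pull back to the commuting operators $D_i=A^k_i\g_k$ and $D_t=\g_t-\psi_t\cdot D$. Define
\[
L=D_t-D_iD_i,\qquad q=p\circ\Psi,\qquad v=-Dq,\qquad \nu=N-R^{-1}h_\theta\,\tau .
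\]
On the boundary $n\,dS=JA^TN\,d\theta=R\nu\,d\theta$. Thus~\eqref{eq:stefan} becomes the case $P=\Id$ of
\begin{subequations}\label{eq:ALE}
\begin{alignat}{2}
Lq&=0&&\quad\text{in }\Omega,\\
q=0,\quad h_t&=P(v\cdot\nu)&&\quad\text{on }\Gamma.
\end{alignat}
\end{subequations}
In the \emph{truncated problem}, $P=P_n$ is the orthogonal projection onto the trigonometric polynomials of degree at most $n$, and $h=P_nh$.

Let $\A=AA^T$ and $L_0=\g_t-\A:\nabla^2$. The difference $L-L_0$ is a spatial vector field, and $L\Psi=0$, so
\begin{equation}\label{eq:L}
L=L_0-(L_0\psi)\cdot D .
\end{equation}
Since $h=x\cdot\psi$ on $\Gamma$, we can extend $\nu$ to $\Omega$ as $x-x^\perp\bp\log(1+x\cdot\psi)$. With $V=v\cdot\nu$, the evolution equations read
\begin{equation}\label{eq:evol}
\psi_t=\mathcal H\big(N\,P(V|_\Gamma)\big),\qquad
q_t-\Delta q=f:=(\A-\Id):\nabla^2q-v\cdot L_0\psi .
\end{equation}

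\subsubsection{Compatibility conditions}\label{se:comp}
A \emph{state} is a pair $(q,h)\in H^6(\Omega)\times H^6(\Gamma)$ with $|h|_{4.5}$ small. Recall that $H^k\cdot H^l\subset H^m$ on $\Omega$ if $0\le m\le\min(k,l)$ and $k+l\ge m+2$. Hence~\eqref{eq:evol} and its time derivatives assign to a state, one after another,
\[
\psi_t\in H^5,\quad q_t\in H^4,\quad \psi_{tt}\in H^3,\quad q_{tt}\in H^2,\quad \psi_{ttt}\in H^1,\quad q_{ttt}\in L^2 .
\]
These functions depend continuously on the state, and jointly on $P$ as $P_n\to\Id$ strongly. When $\|q\|_4\le1$, the first four steps, carried out with two fewer derivatives, give
\begin{equation}\label{eq:low}
[q]_4+[\psi_t]_3\lesssim\|q\|_4 .
\end{equation}
The state is \emph{compatible} if $q=q_t=q_{tt}=0$ on $\Gamma$. These are the compatibility conditions of~\cite{HS}.

\subsubsection{The energy function}
Fix a smooth cut-off $0\le\mu\le1$ that vanishes for $|x|\le1/2$ and equals $1$ for $|x|\ge3/4$. The energy of~\cite{HS} is
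\begin{align*}
\E={}&\frac12\sum_{i+2j\le5}\|\mu^{1/2}\bp^i\g_t^jv\|_0^2
+\sum_{|\alpha|+2j\le5}\|(1-\mu)^{1/2}\g^\alpha\g_t^jv\|_0^2\\
&+\frac12\sum_{j=0}^2\big|(-\g_Nq)^{1/2}RJ^{-1}\bp^{6-2j}\g_t^jh\big|_0^2\\
&+\frac12\sum_{i+2j\le6}\|\mu^{1/2}(\bp^i\g_t^jq+\bp^i\g_t^j\Psi\cdot v)\|_0^2\\
&+\frac12\sum_{|\alpha|+2j\le6}\|(1-\mu)^{1/2}(\g^\alpha\g_t^jq+\g^\alpha\g_t^j\Psi\cdot v)\|_0^2 .
\end{align*}
Its natural class of data is $H^6\times H^6$.\footnote{Suppose only that $q_0\in H^5$, so that the compatibility conditions make sense. With~\eqref{eq:taylor}, finiteness of $\E$ gives $h_0\in H^6$ and $q_{ttt}+v\cdot\psi_{ttt}\in L^2$. Elliptic regularity in~\eqref{eq:evol} and its time derivatives then gives $q_{tt}\in H^2$, $q_t\in H^4$ and $q_0\in H^6$.} We need $\E$ to state the theorem, but we shall never differentiate it.

\subsubsection{The Taylor sign condition}
Let $\chi(t)=\min_\Gamma(-\g_Nq(t))$. For a fixed constant $c_*>0$, we assume
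\begin{equation}\label{eq:taylor}
q_0>0\ \text{ in }\Omega,\qquad \chi(0)\ge c_*\int_\Omega q_0\varphi_1\,dx .
\end{equation}
Constants that depend only on $c_*$ are called universal.

\subsubsection{Main result}
Set $K=\|q_0\|_4/\|q_0\|_0>1$ and $F(K)=K^{176}$.

\begin{theorem}\label{th:main}
There are universal constants $\epsilon_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$, and let $(q_0,h_0)$ be a compatible state satisfying~\eqref{eq:taylor} and
\begin{equation}\label{eq:small}
|h_0|_{4.5}\le\epsilon,\qquad \E(q_0,h_0)\le\frac{\epsilon^2}{F(K)} .
\end{equation}
Then the Stefan problem has a unique global classical solution $(q,h)$ with these data. For all $t\ge0$,
\[
\E(t)\le C\epsilon^2e^{-3t},\qquad
\|q(t)\|_4^2\le C\epsilon^2e^{-\beta t},\qquad
|h(t)-h_0|_{4.5}\le C\epsilon^{5/7}\le C\sqrt\epsilon,
\]
where $\beta=2\lambda_1-C\epsilon$. Moreover, $h(t)$ is bounded in $H^6(\Gamma)$. As $t\to\infty$ it converges, in $H^s(\Gamma)$ for every $s<6$, to some $\bar h\in H^6(\Gamma)$ with $|\bar h-h_0|_{4.5}\le C\sqrt\epsilon$.
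\end{theorem}

Here \emph{classical} means that $h$ is $C^1$ and that $p$, $p_t$, $\nabla p$, $\nabla^2p$ are continuous up to the boundary.

\begin{remark}
The case $\epsilon=\epsilon_0$ contains the main theorem of~\cite{HS}, which is stated under the normalization $h_0=0$. The first condition in~\eqref{eq:small} quantifies the standing assumption there that the domain is nearly circular. We do not treat the three-dimensional variant sketched in Section~5 of that paper.
\end{remark}

\begin{remark}
The function $F$ of~\cite{HS} grows like $K^{CK^2}$. The polynomial $F$, whose exponent we have not optimized, is a by-product of the present proof. So are the decay of $\E$ and the uniform $H^6$ bound on $h$.
\end{remark}

\subsection{A brief history of prior results}
Weak solutions go back to \textsc{Kamenomostskaya}~\cite{Ka}, and the variational theory of the one-phase problem was developed by \textsc{Friedman \& Kinderlehrer}~\cite{FK}. Regularity of the free boundary was studied by \textsc{Caffarelli}~\cite{Ca} and \textsc{Kinderlehrer \& Nirenberg}~\cite{KN}, and later by \textsc{Choi \& Kim}~\cite{CK} and \textsc{De Silva, Forcillo \& Savin}~\cite{DFS}. Short-time classical solutions were built by \textsc{Meirmanov}~\cite{Me} and \textsc{Hanzawa}~\cite{Ha}, and in energy spaces by \textsc{Had\v zi\'c \& Shkoller}~\cite{HSloc}. \textsc{Daskalopoulos \& Lee}~\cite{DL} obtained global smooth solutions for log-concave data.

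The argument of~\cite{HS} was streamlined and extended to general shapes in~\cite{HSgen}, using half-eigenvalues of Pucci operators. \textsc{Had\v zi\'c, Navarro \& Shkoller}~\cite{HNS} simplified it further in their work on the two-phase problem, which is the closest to ours. They introduced interior weights whose boundary values are inversely proportional to $\g_Nq$. Their top-order norm of $h$ still carries an exponentially decaying factor.

\subsection{Methodology and outline of the paper}

\subsubsection*{The difficulty}
At highest order, \eqref{eq:ALE} is modeled by
\[
u_t=\Delta u\ \text{ in }\Omega,\qquad u=ag,\quad g_t=-\g_Nu\ \text{ on }\Gamma,
\]
where $g$ is a derivative of $h$ and $a\approx-\g_Nq$. Multiplication by $u$ gives
\[
\frac{d}{dt}\Big(\int_\Omega u^2+\int_\Gamma ag^2\Big)+2\int_\Omega|\nabla u|^2=\int_\Gamma a_tg^2 .
\]
The ratio $a_t/a$ is neither small nor integrable in time. In~\cite{HS,HSgen} one therefore proves that $a_t<0$ after a time of order $\ln K$. This takes an eigenfunction expansion, a Duhamel estimate and comparison arguments for $q_t$, together with a nearly sharp lower bound on $\chi$.

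\subsubsection*{A supersolution as weight}
We multiply instead by $u/b$, where $b>0$ and $b=a$ on $\Gamma$:
\[
\frac{d}{dt}\Big(\int_\Omega\frac{u^2}b+\int_\Gamma g^2\Big)
+\int_\Omega\Big(2b\Big|\nabla\frac ub\Big|^2+\frac{u^2}{b^2}(b_t-\Delta b)\Big)=-\int_\Gamma\g_Nb\,g^2 .
\]
If $b$ is a decaying supersolution, the second integral has a good sign and $\g_Nb$ is integrable in time. The term with $a_t$ is gone, and Gronwall's inequality applies for all times at once. Such a $b$ can be written down; see~\eqref{eq:b}.

This choice also shortens the rest of the proof. A crude lower bound on $\chi$, given by a polynomial barrier, is enough. The identity is needed only for the two derivatives $\bp^6$ and $\g_t^3$, with no cut-offs. Finally, the equation for $g$ is tested against $g$ itself, so the estimate survives Fourier truncation. This yields existence directly, without a local well-posedness theory. Besides basic facts on Sobolev spaces and the Dirichlet Laplacian, we use only the weak maximum principle and the linear Schauder theorem.

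\subsubsection*{Borrowed ideas}
From~\cite{HS} we keep the gauge, the unknown $u$ (an instance of the good unknown of \textsc{Alinhac}~\cite{Al}), the bound $\chi(0)\gtrsim K^{-2}\|q_0\|_4$, and the energy estimate for $q_{tt}$. We also keep the plan of playing the decay of $q$ against a lower bound on $\chi$ and then interpolating. Dividing by $a$ in the interior is an idea of~\cite{HNS}; the new point is that the divisor is a supersolution. The formula for the heat operator acting on $u^2/b$ is the quadratic relative entropy identity; see \textsc{Michel, Mischler \& Perthame}~\cite{MMP}. Radial derivatives are familiar comparison functions in star-shaped geometry~\cite{FK,CK}, and barriers on growing balls are standard in the theory of \textsc{Krylov \& Safonov}~\cite{KS}. Uniqueness is the usual enthalpy argument (see~\cite{Ka,Me}), and the data are smoothed in the manner of \textsc{Rauch \& Massey}~\cite{RM}.

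\subsubsection*{Plan of the paper}
Section~\ref{se:basic} contains the fixed-time estimates, the decay of $q$ and the lower bound on $\chi$. Section~\ref{se:energy} contains the energy estimate. The theorem is proved in Section~\ref{se:main}, and Appendix~\ref{se:data} supplies the smooth approximate data.

\section{The bootstrap assumption and {\it a priori} bounds}\label{se:basic}

From now on $\eta>0$ is a sufficiently small universal number and $\epsilon\le\epsilon_0:=\eta^3$. Implied constants are universal and do not depend on $\eta$. Our only bootstrap assumption will be
\begin{equation}\label{eq:boot}
Y(t):=\|\psi\|_5+[\psi_t]_5+[q]_4\le\eta\qquad\text{for }0\le t\le T .
\end{equation}
Note that $[\psi]_5\le Y$.

\subsection{A product estimate}
A \emph{monomial} is a product
\[
M=B(x,\psi,\nabla\psi)\,\g^{k_0}q\,\g^{k_1}\psi\cdots\g^{k_m}\psi,\qquad m\ge0,
\]
where $B$ is a fixed smooth function and $\g^k$ is a derivative of order $k\ge0$ of some component. Its \emph{order} is $\max k_i$, and its \emph{degree} is $\sum(k_i-1)_+$. It is \emph{nonlinear} if $m\ge1$.

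The order exceeds the degree by at most one. A derivative of order $k$ raises the degree by at most $k$ and preserves nonlinearity. The functions $v$ and $V$ are sums of monomials of degree $0$. Since $\A=\Id$ when $\nabla\psi=0$, the function $f$ is a sum of nonlinear monomials of degree $1$.

\begin{lemma}[Products]\label{lm:product}
Let $[\psi]_4\le\eta$ and $4\le k\le7$. If $M$ has order and degree at most $k$, then
$\|M\|_0\lesssim\eta^m[q]_k+[q]_4[\psi]_k$.
\end{lemma}

\begin{proof}
A product is bounded in $L^2(\Omega)$ if all its factors are in $H^1$, or if one is in $L^2$ and the others are in $H^2$. Pick a factor of highest order $k_*$ and bound it in $H^{k-k_*}$ by $[\,\cdot\,]_k$. As the degree is at most $7$, every other factor has order $k_i\le4$; bound it in $H^{4-k_i}$ by $[\,\cdot\,]_4$.

If $k_*=k$, the other factors have order at most $2$. If $k_*=k-1$, they have order at most $3$. If $k_*\le k-2$, either they all have order at most $3$, or one has order $4$ and the rest have order at most $2$. In each case one of the two criteria applies.
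\end{proof}

\subsection{Estimates at a fixed time}
Put
\[
\Theta_4=\Theta_5=0,\qquad \Theta_6=|\bp^6h|_0,\qquad \Theta_7=|\bp^6h|_{1/2}.
\]

\begin{lemma}[High-order derivatives]\label{lm:static}
Let $4\le k\le7$ and $P\in\{\Id,P_n\}$. Let $(q,h)$ be a compatible state with $[\psi]_5+[q]_4\le\eta$, smooth if $k=7$. Then
\begin{alignat}{2}
[\psi_t]_{k-1}&\lesssim[q]_k+[q]_4\Theta_k&&\quad\text{for }k=4,6,\label{eq:psit}\\
\|M\|_0&\lesssim\eta^{\min(m,1)}[q]_k+[q]_4\Theta_k&&\quad\text{for $M$ of order and degree}\le k,\label{eq:M}\\
[q]_k&\lesssim\|\g_t^jq\|_{k-2j}+[q]_4\Theta_k&&\quad\text{for each $j$ with }0\le2j\le k.\label{eq:ell}
\end{alignat}
\end{lemma}

\begin{proof}
The map $V\mapsto\psi_t$ in~\eqref{eq:evol} commutes with $\g_t$. It is bounded on $H^l(\Omega)$ for $l\ge1$, uniformly in $P$. For $k=4,6$, Lemma~\ref{lm:product} therefore gives
\[
[\psi_t]_{k-1}\lesssim[V]_{k-1}\lesssim[q]_k+[q]_4[\psi]_k .
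\]
We have $[\psi]_k\le\eta$ for $k\le5$, and $[\psi]_k\lesssim\eta+\Theta_k+[\psi_t]_5$ for $k=6,7$. Absorbing $[q]_4[\psi_t]_5$ proves~\eqref{eq:psit}. It follows that $[q]_4[\psi]_k\lesssim\eta[q]_k+[q]_4\Theta_k$ for $4\le k\le7$, and Lemma~\ref{lm:product} gives~\eqref{eq:M}. In particular,
\[
[f]_{k-2}\lesssim\eta[q]_k+[q]_4\Theta_k .
\]
If $2j\le k-2$, then $\g_t^jq$ vanishes on $\Gamma$. Hence $\|\g_t^jq\|_{k-2j}$ is equivalent to
\[
\|\Delta\g_t^jq\|_{k-2j-2}=\|\g_t^{j+1}q-\g_t^jf\|_{k-2j-2}.
\]
Thus each summand of $[q]_k$ controls its neighbors, up to an error $C[f]_{k-2}$. Absorbing $\eta[q]_k$ proves~\eqref{eq:ell}.
\end{proof}

\begin{corollary}
Under the same assumptions,
\begin{equation}\label{eq:top}
[q]_k\lesssim\|q_{ttt}+v\cdot\psi_{ttt}\|_{k-6}+[q]_4\Theta_k\qquad\text{for }k=6,7 .
\end{equation}
If moreover $\chi\ge0$, then
\begin{equation}\label{eq:upper}
\E\lesssim\|q\|_6^2+\|q\|_4\Theta_6^2 .
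\end{equation}
\end{corollary}

\begin{proof}
For~\eqref{eq:top}, take $j=3$ in~\eqref{eq:ell} and estimate the nonlinear expression $v\cdot\psi_{ttt}$ in $H^{k-6}$ by~\eqref{eq:M}. Apart from the cut-offs, the interior expressions in $\E$ are sums of monomials of degree at most $5$. The boundary terms are at most $C\|q\|_4(\Theta_6^2+[\psi_t]_5^2)$. So~\eqref{eq:upper} follows from Lemma~\ref{lm:static} with $j=0$.
\end{proof}

\subsection{The initial data}
Let $(q_0,h_0)$ be as in Theorem~\ref{th:main}. The numbers $K$ and $\delta:=\|q_0\|_4$ are now fixed for the rest of the paper.

\begin{lemma}\label{lm:data}
We have $K^{88}\delta\lesssim\epsilon$, and the state $(q,h)=(q_0,h_0)$ satisfies
\begin{equation}\label{eq:data}
\begin{gathered}
q>0\ \text{ in }\Omega,\qquad \|q\|_4\le2\delta,\qquad \chi\gtrsim K^{-2}\delta,\qquad |h|_{4.5}\lesssim\epsilon,\\
\|q\|_6^2+K^{-2}\delta\,\Theta_6^2\lesssim K^{-176}\epsilon^2 .
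\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le q_0\lesssim\delta(1-|x|)\lesssim\delta\varphi_1$, condition~\eqref{eq:taylor} gives
\[
K^{-2}\delta^2=\|q_0\|_0^2\lesssim\delta\int_\Omega q_0\varphi_1\lesssim\delta\chi .
\]
By the definition of $\E$,
\[
\|v\|_0^2+\|q_{ttt}+v\cdot\psi_{ttt}\|_0^2+\chi\Theta_6^2\lesssim\E\le K^{-176}\epsilon^2 .
\]
This bounds $\Theta_6$. By Poincar\'e's inequality $\delta\lesssim K\|v\|_0$, so $K^2\delta\lesssim\epsilon$. By~\eqref{eq:low} we may apply~\eqref{eq:top}, which gives
\[
\delta^2\le\|q_0\|_6^2\lesssim\E+\delta^2\Theta_6^2\lesssim(1+K^2\delta)\E\lesssim K^{-176}\epsilon^2 .\qedhere
\]
\end{proof}

By~\eqref{eq:low} and Lemma~\ref{lm:static}, any compatible state with the properties~\eqref{eq:data} satisfies
\begin{equation}\label{eq:start}
[q]_6+[\psi_t]_5+[q]_4\Theta_6\lesssim K^{-88}\epsilon,\qquad Y\lesssim\epsilon .
\end{equation}

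\emph{Until the end of Section~\ref{se:energy}, $(q,h)$ is a smooth solution of the truncated problem on $[0,T]$ that satisfies~\eqref{eq:boot} and whose initial state satisfies~\eqref{eq:data}.} By~\eqref{eq:L}, the coefficients of $L$ differ from those of $\g_t-\Delta$ by $O(\eta)$ in $L^\infty$. By the maximum principle, $q\ge0$.

\subsection{Decay of the temperature}

\begin{lemma}\label{lm:decay}
With $\beta=2\lambda_1-C\epsilon\ge10$,
\[
[q]_4+|h_t|_{2.5}\lesssim\delta e^{-\beta t/2},\qquad |h-h(0)|_{2.5}\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Let $r_*=1+\max_{[0,T]\times\Gamma}|h|$ and $\beta_*=2\lambda_1r_*^{-2}\in[10,12]$. The function $p=q\circ\Psi^{-1}$ solves the heat equation in $\Omega(t)\subset B_{r_*}$ and vanishes on $\Gamma(t)$. Hence
\[
\frac d{dt}\int_{\Omega(t)}p^2=-2\int_{\Omega(t)}|\nabla p|^2\le-\beta_*\int_{\Omega(t)}p^2,
\]
and $\|q\|_0^2\lesssim\delta^2e^{-\beta_*t}$.

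Next, $f_{tt}$ equals $(\A-\Id):\nabla^2q_{tt}-v\cdot L_0\psi_{tt}$ plus nonlinear monomials of order and degree at most $5$. Multiply by $q_{tt}$ and integrate. Integrate the first term by parts, use $\|L_0\psi_{tt}\|_0\lesssim\eta$ in the second, and apply~\eqref{eq:M} to the rest. The result is
\[
\frac d{dt}\|q_{tt}\|_0^2+2\|\nabla q_{tt}\|_0^2=2\int_\Omega f_{tt}q_{tt}\le C\eta[q]_5^2 .
\]
By~\eqref{eq:ell}, $[q]_5\lesssim\|\nabla q_{tt}\|_0$. So $\frac d{dt}\|q_{tt}\|_0^2+c\|q\|_5^2\le0$ for a universal $c>0$. By~\eqref{eq:low} and interpolation, $13\|q_{tt}\|_0^2\le C\|q\|_4^2\le c\|q\|_5^2+C'\|q\|_0^2$. Therefore
\[
\frac d{dt}\|q_{tt}\|_0^2+13\|q_{tt}\|_0^2\lesssim\delta^2e^{-\beta_*t}.
\]
Integrating, and using~\eqref{eq:psit} and~\eqref{eq:ell}, we get
$|h_t|_{2.5}\lesssim[q]_4\lesssim\|q_{tt}\|_0\lesssim\delta e^{-\beta_*t/2}$.
Then $|h-h(0)|_{2.5}\lesssim\delta$. Hence $r_*-1\lesssim\epsilon$ and $\beta_*\ge2\lambda_1-C\epsilon$.
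\end{proof}

\subsection{Lower bound on $\chi(t)$}

\begin{lemma}\label{lm:hopf}
$\chi(t)\gtrsim K^{-88}\delta e^{-7t}$.
\end{lemma}

\begin{proof}
For $|z|\le1$ let $\Phi=s+s^2$, where $s=1-|z|^2$. Then
\[
\Delta\Phi+7\Phi=4-9s+7s^2\ge\tfrac{31}{28},\qquad |\nabla\Phi|\le3,\qquad \Phi\le4(1-|z|).
\]
Let $d=1-|x|$. Taylor's formula along radii gives $q(0)\ge\chi(0)d-C\delta d^2$. If $\rho_0=cK^{-2}$ with $c$ small and universal, it follows that $q(0)\ge\delta\rho_0d$ wherever $d\le2\rho_0$. Define
\[
\rho(t)^2=1-(1-\rho_0^2)e^{-t/3},\qquad
\gamma(t)=\tfrac14\delta\rho_0^2\,(\rho_0/\rho)^{42}e^{-7t}.
\]
Then $0\le\rho\rho'=(1-\rho^2)/6\le1/6$ and $\gamma'=-7\gamma/\rho^2$.

Fix $\xi\in\Gamma$ and write $x=(1-\rho)\xi+\rho z$. The set $|z|\le1$ is a growing disk in $\overline\Omega$ that touches $\Gamma$ at $\xi$. On it, $\phi(t,x)=\gamma(t)\Phi(z)$ satisfies
\[
\frac{\rho^2}\gamma L\phi=-7\Phi-\Delta\Phi-\rho\rho'(z-\xi)\cdot\nabla\Phi+O(\eta)\le-\tfrac{31}{28}+1+C\eta<0 .
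\]
At $t=0$ we have $\rho_0(1-|z|)\le d\le2\rho_0$ on this disk, so $\phi\le q$. Where $|z|=1$ we have $\phi=0\le q$. The maximum principle gives $\phi\le q$ for all $t\le T$. Both functions vanish at $\xi$, so
\[
-\g_Nq(t,\xi)\ge2\gamma/\rho\ge\tfrac12\delta\rho_0^{44}e^{-7t}.\qedhere
\]
\end{proof}

\section{The energy identity and the higher-order estimate}\label{se:energy}

\subsection{The weight}
Define
\begin{equation}\label{eq:b}
b=v\cdot\Psi+\sigma(t)(1-|x|^2),\qquad \sigma(t)=\eta^{-2}K^{88}\delta e^{-3t}.
\end{equation}
The first term of $b$ is the pull-back of $-y\cdot\nabla p$. Lemmas~\ref{lm:data}, \ref{lm:decay} and~\ref{lm:hopf} give
\begin{equation}\label{eq:sigma}
\int_0^\infty\sigma\,dt\lesssim\eta,\qquad [q]_4\lesssim\eta^2\sigma,\qquad [q]_4^2\lesssim\delta^2e^{-10t}\lesssim\eta^2\sigma\chi .
\end{equation}
On $\Gamma$ we set $a=v\cdot N=RJ^{-1}(-\g_Nq)$, so that $b=Ra$ there.

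\begin{lemma}[$b$ is a supersolution]\label{lm:b}
On $\overline\Omega$ we have $Lb\ge\sigma/2$, $\ \chi\lesssim b\lesssim\sigma$, and $|\nabla b|\lesssim\sigma$.
\end{lemma}

\begin{proof}
Since $Lv=0$ and $L\Psi=0$, we have $L(v\cdot\Psi)=-2D_iv^i=O(\eta^2\sigma)$. Also
\[
L\big(\sigma(1-|x|^2)\big)=\sigma\big(4-3(1-|x|^2)+O(\eta)\big)\ge(1-C\eta)\sigma .
\]
This proves the first claim. The estimate $\|v\cdot\Psi\|_{C^1}\lesssim\|q\|_4\lesssim\eta^2\sigma$ gives the upper bounds. For $\xi\in\Gamma$ and $0\le r\le1$ it also gives
\[
b(r\xi)\ge b(\xi)+(1-C\eta^2)\sigma(1-r)\ge b(\xi)\gtrsim\chi .\qedhere
\]
\end{proof}

\subsection{The energy identity}
Let $Z$ be $\bp^6$ or $\g_t^3$. Identify $\R^2$ with $\mathbb C$, so that $N=e^{i\theta}$, and put
\[
g=Zh,\qquad
\dot\psi=\begin{cases}(\bp-i)^6\psi&\text{if }Z=\bp^6,\\ \psi_{ttt}&\text{if }Z=\g_t^3,\end{cases}
\qquad u=Zq+v\cdot\dot\psi,\qquad w=\frac ub .
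\]
The difference $\dot\psi-Z\psi$ contains at most five derivatives of $\psi$, and $u$ is a sum of monomials of degree at most $5$. On $\Gamma$ we have $Zq=0$ and $\dot\psi=gN$, whence
\begin{equation}\label{eq:bdry}
u=ag,\qquad w=g/R\qquad\text{on }\Gamma .
\end{equation}

\begin{lemma}[The differentiated equations]\label{lm:lin}
With $\omega=v\cdot\tau/R$,
\[
Lu=\mathcal R\ \text{ in }\Omega,\qquad g_t=P_n\big(-\nu\cdot Du-\omega g_\theta+\mathcal G\big)\ \text{ on }\Gamma,
\]
where $\|\mathcal R\|_0\lesssim\eta[q]_7+[q]_4\Theta_7$ and $|\mathcal G|_0\lesssim[q]_7+[q]_4\Theta_7$.
\end{lemma}

\begin{proof}
Write $S=(\A-\Id):\nabla^2$. The operator $Z$ commutes with $\g_t-\Delta=L_0+S$, and $L_0q=-v\cdot L_0\psi$. So~\eqref{eq:L} gives
\[
\mathcal R=\big(ZSq-SZq\big)+\big(L_0(v\cdot\dot\psi)-Z(v\cdot L_0\psi)\big)-(L_0\psi)\cdot Du .
\]
This is a sum of nonlinear monomials of degree at most $7$. Derivatives of order $8$ occur only through $SZq$ in the first bracket and through $v\cdot L_0Z\psi$ in the second. In both brackets they cancel, so~\eqref{eq:M} applies with $k=7$.

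For the boundary equation, $g_t=P_n(ZV)$. Both $ZV$ and $Du$ have degree at most $6$. Let $\equiv$ denote equality up to terms containing no derivative of order $7$. Then $ZA\equiv-A(\nabla Z\psi)A$, and so
\[
Zv\equiv-DZq-v^jDZ\psi^j\equiv-Du,\qquad
Z\nu\equiv-x^\perp\frac{\bp Z(x\cdot\psi)}{1+x\cdot\psi}.
\]
Also $ZV\equiv Zv\cdot\nu+v\cdot Z\nu$. Restricting to $\Gamma$ gives the stated equation, where $\mathcal G$ is the trace of a sum of monomials of order and degree at most $6$. Finally $|\mathcal G|_0\lesssim\|\mathcal G\|_1$, and~\eqref{eq:M} applies again with $k=7$.
\end{proof}

\begin{proposition}[Energy identity]\label{pr:identity}
With $\kappa=\omega_\theta+ah_t-R^{-1}\nu\cdot Db$,
\begin{multline*}
\frac d{dt}\Big(\int_\Omega\frac{u^2}bJ\,dx+\int_\Gamma g^2\,d\theta\Big)
+\int_\Omega\big(2b|Dw|^2+w^2Lb\big)J\,dx\\
=2\int_\Omega w\mathcal RJ\,dx+\int_\Gamma\big(2g\mathcal G+\kappa g^2\big)\,d\theta .
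\end{multline*}
\end{proposition}

\begin{proof}
Let $Q=u^2/b$. The chain rule gives
\[
DQ=2wDu-w^2Db,\qquad LQ=2wLu-w^2Lb-2b|Dw|^2 .
\]
On $\Gamma(t)$ we have $n\,dS=R\nu\,d\theta$ and $\mathcal V\,dS=Rh_t\,d\theta$. The transport and divergence theorems on $\Omega(t)$, followed by~\eqref{eq:bdry}, yield
\begin{align*}
\frac d{dt}\int_\Omega QJ-\int_\Omega(LQ)J&=\int_\Gamma R\,(\nu\cdot DQ+h_tQ)\\
&=\int_\Gamma\Big(2g\,\nu\cdot Du+(ah_t-R^{-1}\nu\cdot Db)g^2\Big).
\end{align*}
Since $g=P_ng$, Lemma~\ref{lm:lin} gives
\[
\frac d{dt}\int_\Gamma g^2=\int_\Gamma\big(-2g\,\nu\cdot Du+\omega_\theta g^2+2g\mathcal G\big).
\]
Add the two identities.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{pr:apriori}
On $[0,T]$,
\begin{equation}\label{eq:apriori}
|h|_6\lesssim\epsilon\delta^{-1/2},\qquad
[q]_6+[\psi_t]_5\lesssim\eta^{-1}\epsilon e^{-3t/2},\qquad
|h-h(0)|_{4.5}\lesssim\epsilon^{5/7}.
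\end{equation}
In particular, the bootstrap assumption improves to $Y\le\eta/2$.
\end{proposition}

\begin{proof}
Summing over the two choices of $Z$, set
\[
E=\sum_Z\Big(\int_\Omega\frac{u^2}bJ+\int_\Gamma g^2\Big),\qquad
\D=\sum_Z\int_\Omega\big(b|\nabla w|^2+\sigma w^2\big).
\]

\noindent\emph{Step 1. The dissipation controls the errors.}
Since $u=bw$, Lemma~\ref{lm:b} gives $\|u\|_1^2\lesssim\sigma\D$. Taking $Z=\bp^6$ in~\eqref{eq:bdry}, we also get $\chi\Theta_7^2\lesssim\chi\|w\|_1^2\lesssim\D$. By~\eqref{eq:sigma} and then~\eqref{eq:top},
\[
[q]_4\Theta_7\lesssim\eta\sqrt{\sigma\D},\qquad [q]_7\lesssim\sqrt{\sigma\D}.
\]
Hence $\|\mathcal R\|_0\lesssim\eta\sqrt{\sigma\D}$ and $|\mathcal G|_0\lesssim\sqrt{\sigma\D}$. Moreover $\|w\|_0^2\le\D/\sigma$ and $|\kappa|\lesssim\sigma$. Since $Lb\ge\sigma/2$, Proposition~\ref{pr:identity} gives, for a universal $c>0$,
\[
E'+c\D\le C\big(\eta\D+\sqrt{\sigma\D E}+\sigma E\big).
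\]
Thus $E'\lesssim\sigma E$, and $E(t)\lesssim E(0)$ by~\eqref{eq:sigma}.

\smallskip
\noindent\emph{Step 2. The top norms.}
At $t=0$ we have $b\gtrsim K^{-2}\delta$, and $\|u\|_0+|h_{ttt}|_0\lesssim K^{-88}\epsilon$ by~\eqref{eq:M} and~\eqref{eq:start}. Together with the bound on $\Theta_6$ in~\eqref{eq:data}, this gives
\[
E(t)\lesssim E(0)\lesssim K^{-174}\epsilon^2/\delta .
\]
As $\Theta_6^2\le E$ and $|h|_0\lesssim\epsilon$, the first bound in~\eqref{eq:apriori} follows. Next, $\|u\|_0^2+[q]_4^2\Theta_6^2\lesssim\sigma E$. So~\eqref{eq:top} and~\eqref{eq:psit} give
\[
[q]_6^2+[\psi_t]_5^2\lesssim\sigma E\lesssim\eta^{-2}\epsilon^2e^{-3t}.
\]

\noindent\emph{Step 3. The height function.}
By interpolation and Lemma~\ref{lm:decay},
\[
|h-h(0)|_{4.5}\lesssim|h-h(0)|_{2.5}^{3/7}\,|h-h(0)|_6^{4/7}\lesssim\delta^{1/7}\epsilon^{4/7}\lesssim\epsilon^{5/7}.
\]
Since $\epsilon\le\eta^3$, we conclude that $Y\lesssim\epsilon^{5/7}+\epsilon/\eta\lesssim\eta^2$.
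\end{proof}

\section{Existence for all time and nonlinear stability}\label{se:main}

\subsection{The truncated problem}
The truncated problem is a linear parabolic equation coupled to finitely many ordinary differential equations. We solve it with the Schauder theorem~\cite[Chapter~IV, Theorem~5.2]{LSU}, in the following form.

Let $l>0$ be a non-integer. Let $L$ be uniformly parabolic on $\overline\Omega\times[0,T]$, and let its coefficients and a function $G$ belong to the parabolic H\"older space $C^{l,l/2}$. Let $q(0)\in C^{l+2}(\overline\Omega)$. Suppose that the values $\g_t^jq(0)$ computed from $Lq=G$ vanish on $\Gamma$ for $0\le j\le l/2+1$. Then the problem $Lq=G$, $q|_\Gamma=0$ has a unique solution in $C^{l+2,l/2+1}$. Its norm is bounded by those of $G$ and $q(0)$, with a constant depending on $l$, $T$, the ellipticity and the norms of the coefficients. In particular, $\nabla q$ is of class $C^{(l+1)/2}$ in time.

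Call a state with $h=P_nh$ \emph{admissible} if it is smooth and if, for $P=P_n$, every $\g_t^jq$, $j\ge0$, vanishes on $\Gamma$.

\begin{lemma}\label{lm:local}
Each admissible state launches a smooth solution of the truncated problem on some interval $[0,T]$. A smooth solution on a bounded interval $[0,T^*)$ with $Y\le\eta$ extends smoothly beyond $T^*$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $n$ and on the state. Consider curves $h\in C^{5/4}([0,T];\operatorname{ran}P_n)$ with the prescribed values of $h(0)$ and $h_t(0)$, such that $h_t$ has $C^{1/4}$ seminorm at most $1$. Extend them affinely to a fixed short interval, so that the Schauder constants do not depend on $T$.

For each such $h$, solve $Lq=0$, $q|_\Gamma=0$ with $l=1/2$. Then $P_nV$ is bounded in $C^{3/4}$. It is also a Lipschitz function of $h$ in that norm, because the difference of two solutions satisfies $L(q-\tilde q)=(\tilde L-L)\tilde q$, whose right side vanishes at $t=0$. On $[0,T]$ the $C^{1/4}$ seminorm is at most $T^{1/2}$ times the $C^{3/4}$ seminorm. So for small $T$, the map $h\mapsto h(0)+\int_0^tP_nV$ is a contraction of this set of curves.

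If a solution has $h_t\in C^{l/2}$, then the Schauder theorem and admissibility give $q\in C^{l+2,l/2+1}$. Hence $h_t=P_nV\in C^{(l+1)/2}$. Induction over $l=\frac12,\frac32,\dots$ shows that the solution is smooth.

If $Y\le\eta$ on $[0,T^*)$, then $h_t$ is Lipschitz there, and the same induction gives smoothness on $[0,T^*]$. The state at $T^*$ is admissible, and we restart from it.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\emph{Step 1. Global approximate solutions.}
Lemma~\ref{lm:approx} provides admissible states $(q_0^n,P_nh_0)$ converging to $(q_0,h_0)$ in $H^6\times H^6$. For large $n$ they satisfy~\eqref{eq:data}. Positivity is preserved because $q_0^n\to q_0$ in $C^1$, $q_0^n|_\Gamma=0$ and $\chi(0)>0$.

Let $(q^n,h^n)$ be the solutions given by Lemma~\ref{lm:local}. By~\eqref{eq:start}, $Y(0)\le\eta/2$. By Proposition~\ref{pr:apriori} and continuity, $Y\le\eta/2$ for as long as the solution exists. So the solutions are global, and they satisfy~\eqref{eq:apriori} and Lemmas~\ref{lm:decay} and~\ref{lm:hopf} uniformly in $n$.

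\smallskip
\noindent\emph{Step 2. Passage to the limit.}
By~\eqref{eq:apriori} and the Arzel\`a--Ascoli theorem, a subsequence converges to a pair $(q,h)$ in $C([0,T];H^5\times H^5)$ for every $T$. The first two time derivatives of $q^n$ and $\psi^n$ converge in $C([0,T];H^1)$. Since $P_n\to\Id$ strongly, the limit solves~\eqref{eq:ALE} with $P=\Id$ and data $(q_0,h_0)$. It is classical by~\eqref{eq:evol} and the Sobolev embedding.

For each $t$, weak lower semicontinuity shows that $(q(t),h(t))$ is a compatible state with $[\psi]_5+[q]_4\le\eta$ and $\chi>0$, and that
\begin{gather*}
\|q\|_6\lesssim\eta^{-1}\epsilon e^{-3t/2},\qquad \|q\|_4+|h_t|_{2.5}\lesssim\delta e^{-\beta t/2},\\
|h|_6\lesssim\epsilon\delta^{-1/2},\qquad |h-h_0|_{4.5}\lesssim\epsilon^{5/7}.
\end{gather*}
Now~\eqref{eq:upper} gives $\E(t)\lesssim\eta^{-2}\epsilon^2e^{-3t}$. Since $\eta$ is universal and $\delta\lesssim\epsilon$, the three estimates of the theorem hold. The norm $|h_t|_{2.5}$ is integrable, so $h(t)$ has a limit $\bar h$ in $H^{2.5}$. The $H^6$ bound shows that $\bar h\in H^6$ and, by interpolation, that $h(t)\to\bar h$ in $H^s$ for $s<6$.

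\smallskip
\noindent\emph{Step 3. Uniqueness.}
Let $p$ and $\tilde p$ be classical solutions with the same data, extended by zero to $\R^2$. Both are nonnegative by the maximum principle. By~\eqref{eq:stefan}, the enthalpy $W=p+\mathbf 1_{\Omega(t)}$ satisfies $W_t=\Delta p$ in the sense of distributions, and likewise for $\tilde W$. Hence $U=\int_0^t(p-\tilde p)\,ds$ satisfies $\Delta U=W-\tilde W$. Testing with $U_t=p-\tilde p\in H^1(\R^2)$ gives
\[
\frac12\frac d{dt}\int_{\R^2}|\nabla U|^2
=-\int_{\R^2}(p-\tilde p)^2-\int_{\R^2}\big(\mathbf 1_{\Omega(t)}-\mathbf 1_{\tilde\Omega(t)}\big)(p-\tilde p)\le0 .
\]
Thus $U=0$, so $p=\tilde p$ and $\Omega(t)=\tilde\Omega(t)$. \qed

\appendix

\section{Approximation of the initial data}\label{se:data}

\begin{lemma}\label{lm:approx}
Let $(q_0,h_0)$ be a compatible state for $P=\Id$. Then there are admissible states $(q_0^n,P_nh_0)$ with $q_0^n\to q_0$ in $H^6(\Omega)$.
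\end{lemma}

\begin{proof}
Fix $j\ge0$. Take a smooth state and add to $q$ a smooth function $\phi=O(d^{2j})$, where $d=1-|x|$. We claim that for $i\le j$ the function $\g_t^i\psi$ does not change, while near $\Gamma$ the function $\g_t^iq$ changes by
\[
(N\cdot\A N)^i\g_r^{2i}\phi+O(d^{2j-2i+1}).
\]
This follows from~\eqref{eq:evol} by induction on $i$. Indeed, $\g_t^{i+1}\psi$ depends on $q$ only through the traces of $\nabla q,\dots,\nabla\g_t^iq$, and these do not change when $i<j$. In turn, $\g_t^{i+1}q$ is a linear second-order expression in $q,\dots,\g_t^iq$ with unchanged coefficients and leading term $\A:\nabla^2\g_t^iq$.

By prescribing $\g_r^{2j}\phi$ on $\Gamma$, we can therefore cancel the trace of $\g_t^jq$ without altering the traces of the lower time derivatives. Start from any smooth sequence converging to $q_0$ in $H^6$, paired with $P_nh_0$ and $P=P_n$. Make this correction for $j=0,1,2,\dots$ in turn.

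For $j\le2$, the trace to be cancelled tends to zero in $H^{5.5-2j}(\Gamma)$ as $n\to\infty$. This follows from the compatibility of $(q_0,h_0)$ and the continuity noted in Section~\ref{se:comp}. The function $N\cdot\A N$ is close to $1$ and bounded in $H^{4.5}(\Gamma)$. So the standard right inverse of the trace map, which preserves smoothness, gives corrections tending to zero in $H^6(\Omega)$.

For $j\ge3$, multiply $\phi$ by a cut-off to the layer $d<\ell$. This keeps its traces and makes $\|\phi\|_{2j}=O(\ell^{1/2})$. Choose $\ell$ so that $\|\phi\|_{2j}\le2^{-j}/n$. The sum of these corrections converges in $C^\infty(\overline\Omega)$ and has $H^6$ norm at most $1/n$. The resulting state is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} Alinhac, S. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \textit{Comm. Partial Differential Equations} \textbf{14} (1989), 173--230.

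\bibitem{Ca} Caffarelli, L. A. The regularity of free boundaries in higher dimensions. \textit{Acta Math.} \textbf{139} (1977), 155--184.

\bibitem{CK} Choi, S.; Kim, I. Regularity of one-phase Stefan problem near Lipschitz initial data. \textit{Amer. J. Math.} \textbf{132} (2010), 1693--1727.

\bibitem{DL} Daskalopoulos, P.; Lee, K.-A. All time smooth solutions of the one-phase Stefan problem and the Hele-Shaw flow. \textit{Comm. Partial Differential Equations} \textbf{29} (2004), 71--89.

\bibitem{DFS} De Silva, D.; Forcillo, N.; Savin, O. Perturbative estimates for the one-phase Stefan problem. arXiv:2007.08611.

\bibitem{FK} Friedman, A.; Kinderlehrer, D. A one phase Stefan problem. \textit{Indiana Univ. Math. J.} \textbf{24} (1975), 1005--1035.

\bibitem{HNS} Had\v zi\'c, M.; Navarro, G.; Shkoller, S. Local well-posedness and global stability of the two-phase Stefan problem. \textit{SIAM J. Math. Anal.} \textbf{49} (2017), 4942--5006.

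\bibitem{HS} Had\v zi\'c, M.; Shkoller, S. Global stability and decay for the classical Stefan problem. \textit{Comm. Pure Appl. Math.} \textbf{68} (2015), 689--757.

\bibitem{HSgen} Had\v zi\'c, M.; Shkoller, S. Global stability of steady states in the classical Stefan problem for general boundary shapes. \textit{Philos. Trans. Roy. Soc. A} \textbf{373} (2015), 20140284.

\bibitem{HSloc} Had\v zi\'c, M.; Shkoller, S. Well-posedness for the classical Stefan problem and the zero surface tension limit. \textit{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 213--264.

\bibitem{Ha} Hanzawa, E. I. Classical solutions of the Stefan problem. \textit{T\^ohoku Math. J.} \textbf{33} (1981), 297--335.

\bibitem{Ka} Kamenomostskaya, S. L. On the Stefan problem. \textit{Mat. Sb.} \textbf{53} (1961), 489--514.

\bibitem{KN} Kinderlehrer, D.; Nirenberg, L. Regularity in free boundary problems. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{4} (1977), 373--391.

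\bibitem{KS} Krylov, N. V.; Safonov, M. V. A certain property of solutions of parabolic equations with measurable coefficients. \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{44} (1980), 161--175.

\bibitem{LSU} Ladyzhenskaya, O. A.; Solonnikov, V. A.; Ural'ceva, N. N. \textit{Linear and quasilinear equations of parabolic type.} Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, 1968.

\bibitem{Me} Meirmanov, A. M. \textit{The Stefan problem.} De Gruyter, Berlin, 1992.

\bibitem{MMP} Michel, P.; Mischler, S.; Perthame, B. General relative entropy inequality: an illustration on growth models. \textit{J. Math. Pures Appl.} \textbf{84} (2005), 1235--1260.

\bibitem{RM} Rauch, J. B.; Massey, F. J. Differentiability of solutions to hyperbolic initial-boundary value problems. \textit{Trans. Amer. Math. Soc.} \textbf{189} (1974), 303--318.

\end{thebibliography}

\end{document}
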